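\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\e}{\varepsilon}
\newcommand{\vir}{\mathrm{vir}}

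\title{Integration of differential forms over singular fibers and virtual fundamental classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that differential forms on $C^\infty$ ringed spaces and stacks can be integrated over the fibers of any oriented proper morphism that is a flat local complete intersection in a formal sense, with corners allowed. The integrals form a differential graded algebra in which composition, the projection formula, base change and Stokes' theorem hold strictly, without auxiliary choices. On an orbifold with corners, this algebra consists of locally integrable forms and computes real cohomology. For the zero locus of an arbitrary smooth section, we show that a form closed only on the zero locus can be integrated over the virtual fundamental class, although this class need not be represented by any current supported there. As an application, the unperturbed moduli spaces of disks define the Fukaya algebra of a relatively spin real locus in a general Fano hypersurface of index at least three.
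\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Motivation and background}

Solomon and Tukachinsky~\cite{ST} construct the push-forward of differential forms along proper submersions of orbifolds with corners. They prove that it is compatible with $2$-morphisms, composition, products, base change and the exterior derivative. These identities hold for forms and not just for cohomology classes. Applied to the evaluation maps on moduli spaces of stable disks, they yield the Fukaya $A_\infty$ algebra of a Lagrangian submanifold~\cite{ST1}.

The hypotheses are restrictive. A moduli space is in general the zero locus of a section that is not transverse to zero, and the fibers of its evaluation maps degenerate. Even for smooth moduli spaces the forgetful maps have singular fibers, so their push-forwards are a priori currents, which cannot be multiplied or pulled back freely. The usual remedy for singularities is to pass to an ambient smooth chart and insert a perturbation or a Thom form~\cite{FOOO2,HH1,HH2}. On the other hand, the zero locus itself is a $C^\infty$ ringed space, and so it carries the differential forms of Lerman~\cite{Lerman}. Section~3.3 of~\cite{ST} raises the question of when these forms can be integrated over the fiber, and whether the results of~\cite{ST} extend to them.

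We answer this question in three parts. First, all five identities of~\cite[Theorem~1]{ST} extend to arbitrary bases and to a large class of morphisms with singular fibers, once the algebra of forms is enlarged to contain its own fiber integrals. Second, with no hypothesis at all on the singularities, closed forms can be integrated over the virtual fundamental class. Third, this last statement depends on the precise ideal of the zero locus: it fails for every notion of differential form that discards forms vanishing to infinite order. No analyticity or stratification is assumed in any of these results.

\subsection{Statement of results}

By a space we mean a $C^\infty$ ringed space locally cut out of Euclidean space by an arbitrary sheaf of ideals, and by a stack we mean an \'etale proper groupoid in spaces. Orbifolds with corners are examples. We write $A^*(\X)$ for Lerman's forms on a stack $\X$.

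Roughly, a morphism $X \to Y$ is \emph{syntomic} if $X$ is locally cut out of $Y \times \R^m$ by equations $s_i = 0$ and inequalities $h_j \geq 0$ whose Taylor series along $\R^m$ form a regular sequence at every point. See Definition~\ref{dfn:syn}. For a submersion one would ask that their linear terms be independent. Syntomic morphisms are closed under composition and arbitrary base change. They include submersions, flat holomorphic maps of complex manifolds, and the forgetful maps of boundary marked points. For closed manifolds with $\dim M \geq \dim N$, they include all smooth maps $M \to N$ outside a set of infinite codimension.

Our main result is the following. Orientations and vertical boundaries are defined in Section~\ref{ssec:or}.

\begin{thm}\label{thm:main}
To each stack $\X$ there is associated a commutative differential graded algebra $\cS^*(\X)$, with a pull-back homomorphism $f^*$ for every morphism $f$ and a natural homomorphism $A^*(\X) \to \cS^*(\X)$. To each oriented proper syntomic morphism $f : \X \to \Y$ of relative dimension $k$ there is associated a push-forward
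\[
f_* : \cS^*(\X) \to \cS^{*-k}(\Y).
\]
The following hold, where each morphism along which we push forward is oriented, proper and syntomic.
\begin{enumerate}[label=(\alph*)]
\item\label{it:2} If there is a $2$-morphism $f \Rightarrow g$, then $f^* = g^*$. If it preserves orientations, then also $f_* = g_*$.
\item\label{it:comp} We have $g^* \circ f^* = (f\circ g)^*$ and $f_* \circ g_* = (f \circ g)_*$.
\item\label{it:proj} We have $f_*(f^*\alpha \wedge \beta) = \alpha \wedge f_*\beta$.
\item\label{it:bc} Let $f : \X \to \Y$ be as above, let $g : \cZ \to \Y$ be an arbitrary morphism, and let $p,q$ be the projections of $\cZ \times_\Y \X$ to $\X,\cZ$. Then $q_*p^* = g^*f_*$.
\item\label{it:stokes} If $i : \partial^v\X \to \X$ is a vertical boundary for $f$ and $\xi \in \cS^t(\X)$, then
\[
d(f_*\xi) = f_*(d\xi) + (-1)^{k+t}(f \circ i)_*i^*\xi.
\]
\item\label{it:old} If $f$ is a submersion of orbifolds with corners, then $f_*$ agrees on $A^*(\X)$ with the push-forward of~\cite{ST}.
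\end{enumerate}
\end{thm}

We call the elements of $\cS^*(\X)$ \emph{syntomic forms}. Some enlargement of $A^*$ is unavoidable: the push-forward of $|z|^2$ along $z \mapsto w = z^2$ is $2|w|$. By construction, $\cS^*$ contains only fiber integrals of Lerman forms. On a smooth base it has a concrete description.

\begin{thm}\label{thm:derham}
Let $\Y$ be an orbifold with corners.
\begin{enumerate}[label=(\alph*)]
\item\label{it:qis} The homomorphism $A^*(\Y) \to \cS^*(\Y)$ is a quasi-isomorphism.
\item\label{it:L1} Integration against smooth forms embeds $\cS^*(\Y)$ in the space of forms with locally integrable coefficients, and $\cS^0(\Y)$ in the space of continuous functions.
\end{enumerate}
\end{thm}

Next, we allow arbitrary singularities. Let $(\V,E,s)$ be an oriented global Kuranishi chart. That is, $\V$ is an orbifold with corners, $s$ is a smooth section of a vector bundle $E \to \V$, and $\det T\V \otimes \det E^\vee$ is oriented. Such charts exist for compact derived orbifolds~\cite{Pardon} and for moduli spaces of stable maps~\cite{AMS,HH2}. Put $n = \dim \V - \rk E$. Let $\X$ and $\partial \X$ be the stacks cut out of $\V$ and $\partial\V$ by $s$. Call a compactly supported form $\omega \in A^*_c(\X)$ \emph{relatively closed} if $d\omega = 0$ in $A^*(\X)$ and $\omega$ pulls back to zero in $A^*(\partial\X)$. Thus, an extension of $\omega$ to $\V$ is closed only modulo $s$ and $ds$.

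\begin{thm}\label{thm:vir}
Let $\omega \in A^n_c(\X)$ be relatively closed, let $\tilde\omega \in A^n_c(\V)$ extend $\omega$, and let $\tau$ be a Thom form of $E$. The limit
\[
\int_\X^{\vir}\omega := \lim_{\e \to 0}\int_\V \tilde\omega \wedge (s/\e)^*\tau
\]
exists, and the error is $O(\e^{1-\delta})$ for every $\delta > 0$. The limit is independent of $\tilde\omega$ and $\tau$, and is unchanged by shrinking or stabilizing the chart. If $\zeta \in A^{n-1}_c(\X)$ has relatively closed pull-back to $\partial \X$, then
\[
\int^{\vir}_\X d\zeta = \int^{\vir}_{\partial\X}\zeta.
\]
\end{thm}

When $\tilde\omega$ is closed near $\X$ and vanishes on $\partial \V$, this is the usual integral over the virtual fundamental class. Corollary~\ref{cor:virpush} gives the corresponding integration over the fiber in cohomology. The next theorem shows that Theorem~\ref{thm:vir} comes neither from a current on $\X$ nor from a comparison with the cohomology of the underlying topological space.

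\begin{thm}\label{thm:example}
There exist a proper smooth map $s : V = \C P^1 \times \C \to \C$ with zero locus $X$, and a closed $2$-form $\omega$ on $V$, such that $\omega$ vanishes to infinite order at every point of $X$ and
\[
\int_X^{\vir}\omega = 1.
\]
No closed current supported on $X$ represents the virtual fundamental class in $H_2(V;\R)$. Moreover, there is a compact space $X' \subset V$ cut out by finitely many equations for which the natural map $H^2(X';\R) \to H^2(A^*(X'))$ from sheaf cohomology is not injective.
\end{thm}

Finally, we return to symplectic geometry. Let $\Mbar_{k+1}(X,L;\beta)$ be the moduli space of stable disks of class $\beta$ with $k+1$ cyclically ordered boundary marked points and evaluation maps $ev_0,\ldots,ev_k$.

\begin{thm}\label{thm:fukaya}
Let $X \subset \C P^N$ be a general real hypersurface of degree $d \leq N-2$, with its standard complex structure, and let $L$ be a component of its real locus. The maps
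\[
ev_0 : \Mbar_{k+1}(X,L;\beta) \to L
\]
and the maps forgetting a marked point are proper and syntomic. If $L$ is oriented and relatively spin, the formula of~\cite{ST1}, applied to these moduli spaces without perturbation, defines a cyclic unital curved $A_\infty$ structure on $\cS^*(L)$ with Novikov coefficients.
\end{thm}

Unperturbed moduli spaces were constructed for real homogeneous pairs in~\cite{Zernik}. For $d \geq 3$ the hypersurfaces above are not convex~\cite{Pandharipande}, so they carry obstructed stable maps. We do not claim that the moduli spaces of an arbitrary Lagrangian are syntomic; see also Remark~\ref{rem:closed}.

\subsection{Outline}
Section~\ref{sec:syn} defines syntomic morphisms and their orientations, and ends with a discussion of earlier work. In Section~\ref{sec:forms} we construct the integral over a syntomic space and the algebra $\cS^*$. Theorems~\ref{thm:main} and~\ref{thm:derham} are proved in Sections~\ref{sec:prop} and~\ref{sec:cur}. Section~\ref{sec:vir}, which is independent of Sections~\ref{sec:forms}--\ref{sec:cur}, proves Theorems~\ref{thm:vir} and~\ref{thm:example}. Section~\ref{sec:disks} proves Theorem~\ref{thm:fukaya}.

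\section{Syntomic morphisms and orientations}\label{sec:syn}

\subsection{Spaces and stacks}\label{ssec:spaces}
A \textbf{space} is a second countable Hausdorff local $C^\infty$ ringed space locally isomorphic to $(Z,(C^\infty_U/I)|_Z)$, where $U \subset \R^a$ is open and $I$ is a sheaf of ideals with zero set $Z$. Spaces are locally compact and admit partitions of unity. Morphisms are locally induced by smooth maps of the ambient open sets, and all fiber products exist. Manifolds with corners, with smooth maps in the sense of~\cite{ST}, form a full subcategory, and the inclusion preserves products. See~\cite{MR,Joyce}.

In a local model, Lerman's complex $A^*_X$ is the quotient of the de Rham complex of $U$ by the ideal generated by $I$ and $dI$. The completed local ring $\Oh_{X,x}$ is the ring of formal power series at $x$ modulo the Taylor series of $I$.

A \textbf{stack} $\X$ is an \'etale proper groupoid $X_1 \rightrightarrows X_0$ in spaces, where \'etale means locally an isomorphism. Morphisms, $2$-morphisms, weak fiber products, the orbit space $|\X|$ and properness are defined as in~\cite{ST}. An \textbf{atlas} is a surjective \'etale morphism from a space to $\X$. For a sheaf on the category of spaces, such as $A^*$, a section over $\X$ is a section over $X_0$ whose two pull-backs to $X_1$ agree. Since atlases have local sections, this does not depend on the atlas, and $2$-isomorphic morphisms induce the same pull-back.

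\subsection{Presentations}

Recall that $c$ elements of the maximal ideal of $\R[[u_1,\ldots,u_m]]$ form a regular sequence if and only if the quotient by them has Krull dimension at most $m-c$. In that case equality holds, and every subsequence is regular.

\begin{dfn}\label{dfn:syn}
Let $f : X \to Y$ be a morphism of spaces and let $X' \subset X$ be open. A \textbf{presentation} of $f$ on $X'$ consists of a closed embedding over $Y$ of $X'$ in an open subspace $W \subset Y \times \R^m$, and functions $s = (s_1,\ldots,s_r)$ and $h = (h_1,\ldots,h_l)$ on $W$, with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} As a set, $X' = \{s = 0,\ h_1 \geq 0,\ldots,h_l \geq 0\}$.
\item\label{P2} For each $x \in X'$, we have $\Oh_{X,x} = \Oh_{W,x}/(s)$.
\item\label{P3} For each $x \in X'$, the Taylor series at $x$ along $\{f(x)\} \times \R^m$ of $s_1,\ldots,s_r$ and of those $h_j$ that vanish at $x$ form a regular sequence.
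\end{enumerate}
The morphism $f$ is \textbf{syntomic} if $X$ is covered by presentations. Its relative dimension is $\rdim f = m-r$, which is well defined and locally constant by Lemma~\ref{lm:moves} below. A space is syntomic if its morphism to the point is. The \textbf{faces} of a presentation are the subspaces $\partial_jX' \subset X'$ cut out by the functions $h_j$.
\end{dfn}

The definition is local on $X$ and $Y$, so it extends to stacks by means of atlases.

\begin{lm}\label{lm:stable}
Base changes, compositions and faces of syntomic morphisms are syntomic.
\end{lm}
\begin{proof}
For a base change, pull back $W,s,h$. The fibers in~\ref{P3} do not change. For the face $\partial_jX'$, use the equations $(h_j,s)$ and the remaining inequalities.

For a composition $X \to Y \to Z$, let $(s',h')$ present $Y$ in $Z \times \R^{m'}$, with coordinates $u'$ on $\R^{m'}$. Extend $s,h$ locally to $Z \times \R^{m'} \times \R^m$, and use the equations $(s',s)$ and the inequalities $(h',h)$. Properties~\ref{P1} and~\ref{P2} are clear. Let $R',R''$ be the quotient rings in~\ref{P3} for $Y \to Z$ and $X \to Z$. The quotient $R$ for $X \to Y$ is $R''/(u')$, the closed fiber of $R' \to R''$. So $\dim R'' \leq \dim R' + \dim R$, which gives~\ref{P3}.
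\end{proof}

\begin{ex}
A submersion of manifolds with corners is locally a projection, so it has presentations with $r = 0$.
\end{ex}

\begin{ex}
The graph presentation $s = f(u) - y$ shows that a smooth map of manifolds $f : M \to N$ is syntomic if, at each $x$, the Taylor series of the components of $f - f(x)$ form a regular sequence. When $\dim M \geq \dim N$, this holds for maps of finite singularity type, since their formal fibers are smooth of the expected dimension away from the closed point. By Tougeron's theorem, finite singularity type fails only in infinite codimension, and for compact $M$ it is an open dense condition~\cite[Chapter~III]{GWPL}.
\end{ex}

\begin{ex}
A flat local complete intersection morphism of complex analytic spaces is syntomic. Indeed, the real and imaginary parts of its equations define a ring with complexification $\C[[u,\bar u]]/(s,\bar s)$.
\end{ex}

\begin{ex}\label{ex:node}
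The map $[0,\infty)^2 \to [0,\infty)$ given by $(u_1,u_2) \mapsto y = u_1u_2$ has the presentation $s = u_1u_2 - y$, $h = u_1+u_2$.
\end{ex}

\begin{ex}
For any smooth function $a$ on $\R$, the curve $u^2 = a(y)$ is syntomic over the $y$-axis. It may have infinitely many components in a compact set, and a singular locus of positive length.
\end{ex}

\subsection{Orientation conventions}\label{ssec:or}
Put $R = \Oh_{Y,f(x)}$ and $B = \Oh_{X,x}$. A presentation centered at $x$ gives a formal presentation $B = R[[u]]/(s)$, in which $s$ is regular modulo the maximal ideal of $R$.

\begin{lm}\label{lm:moves}
Any two formal presentations are related by the following moves and their inverses: adjoining a last variable $u_{m+1}$ and a last equation $s_{r+1} = u_{m+1}$; applying an automorphism of $R[[u]]$ over $R$; multiplying $s$ by an invertible matrix.
\end{lm}
\begin{proof}
Given $(u,s)$ and $(u',s')$, choose $\phi \in R[[u]]^{m'}$ with the same image in $B$ as $u'$. The kernel of $R[[u,u']] \to B$ is generated by $(s,u'-\phi(u))$, and this presentation arises from $(u,s)$ by the first two moves. Symmetrically, the kernel is generated by a sequence $(s',u-\phi'(u'))$. Both sequences are regular modulo the maximal ideal of $R$, so both are minimal sets of generators. Hence they differ by an invertible matrix.
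\end{proof}

Let $\lambda_x$ be the fiber at $x$ of the relative canonical module of $B$ over $R$, that is, of the determinant of the cotangent complex. This real line does not depend on the presentation, and is compatible with base change and composition~\cite[Section~2.2]{Conrad}. A presentation gives a generator $du/ds$, normalized by
\[
(du/ds) \wedge ds_1 \wedge \cdots \wedge ds_r = du_1 \wedge \cdots \wedge du_m.
\]
The first move of Lemma~\ref{lm:moves} preserves $du/ds$, and the other two change it by the evident determinants.

An \textbf{orientation} of $f$ is an orientation of each $\lambda_x$ such that $X$ is covered by presentations on which $\sigma\,du/ds$ is positive for a constant sign $\sigma$. From now on we use only such presentations, and regard $\sigma$ as part of the data. For stacks we require orientations to be invariant under the groupoid.

A base change keeps the sign $\sigma$. A composition is oriented by placing the base before the fiber. In the notation of Lemma~\ref{lm:stable}, with $k = m-r$, its sign is $(-1)^{kr'}\sigma\sigma'$. In particular, we orient $X \times_Y X' \to Y$ as the composition through $X$. The face with equations $(h_j,s)$ gets the sign $(-1)^k\sigma$, which places the outward normal first in the fiber. For morphisms of relative dimensions $k,k'$, these signs give the usual rules
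\begin{equation}\label{eq:signs}
\begin{gathered}
X \times_Y X' = (-1)^{kk'}X' \times_Y X, \qquad \partial_i\partial_jX = -\partial_j\partial_iX,\\
\partial(X \times_Y X') = (\partial X \times_Y X') \sqcup (-1)^k(X \times_Y \partial X'),
\end{gathered}
\end{equation}
where $\partial$ is the disjoint union of the faces. The last rule holds likewise for compositions.

A \textbf{vertical boundary} for $f$ is a morphism $i : \partial^v\X \to \X$, with an orientation of $f \circ i$, that is isomorphic locally over $\X$ to the disjoint union of the faces of a presentation. One always exists locally. Since we orient it fiberwise, the sign in Theorem~\ref{thm:main}\ref{it:stokes} differs from the one in~\cite{ST} by $(-1)^{\dim \Y}$.

\subsection{Historical context}
Integration over the fibers of analytic maps was developed by King~\cite{King} in the complex case and by Hardt~\cite{Hardt} in the real case, using Federer's theory of slicing~\cite{Federer}. The integral of Proposition~\ref{prop:int} is a slice in this sense, and its multiplicities are the local degrees studied by Eisenbud and Levine~\cite{EL}. The word syntomic is borrowed from algebraic geometry.

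The idea of defining forms to be fiber integrals, identified when they agree on all chains, is due to Kontsevich and Soibelman~\cite{KS}, in the semi-algebraic category. They also proposed a push-forward along flat maps. Hardt, Lambrechts, Turchin and Voli\'c~\cite{HLTV} developed that theory and constructed the push-forward of minimal forms along bundles. They left open its extension to all forms and to flat maps. Theorem~\ref{thm:main} realizes a smooth counterpart of this proposal; it does not address the semi-algebraic question itself. The difference is that our chains carry test forms and are closed under fiber products with the families. Parker~\cite{Parker} integrates along fibers in the different setting of exploded manifolds.

Lerman~\cite{Lerman} integrates his forms over smooth simplices. For analytic spaces, Bloom and Herrera~\cite{BH} show that ordinary cohomology is a direct summand of de Rham cohomology, so every homology class pairs with closed forms. Theorem~\ref{thm:example} shows that the smooth analog is false. It also shows that virtual classes do not pair in general with the Whitney--de Rham complex, which satisfies the de Rham theorem on subanalytic sets~\cite{BP}. Taroyan~\cite{Taroyan} studies the failure of the de Rham theorem for derived manifolds. The estimate behind Theorem~\ref{thm:vir} uses Yomdin's method~\cite{Yomdin} of approximation by Taylor polynomials on small cubes.

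\section{Syntomic forms}\label{sec:forms}

\subsection{Main definitions}
The definitions in this section depend on Proposition~\ref{prop:int} and Lemma~\ref{lm:dga}, whose proofs are deferred to Sections~\ref{ssec:int} and~\ref{ssec:alg}.

Fix a smooth nondecreasing function $\theta : \R \to [0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For a presentation $(W \subset \R^m,s,h,\sigma)$ over the point, put
\[
U_\e = \sigma\prod_{j=1}^l\theta(h_j/\e)\; d\big(\theta(s_1/\e)\big) \wedge \cdots \wedge d\big(\theta(s_r/\e)\big).
\]

\begin{prop}\label{prop:int}
Let $T$ be an oriented syntomic space of dimension $n$. There is a unique linear functional $\int_T$ on $A^n_c(T)$ such that, for every presentation of an open set $T' \subset T$ and every $\eta \in A^n_c(W)$,
\begin{equation}\label{eq:smoothing}
\int_T\eta = \lim_{\e \to 0}\int_W \eta \wedge U_\e.
\end{equation}
For $\eta$ supported in a fixed compact set and $\e$ small, $|\int_W\eta\wedge U_\e| \leq C\sup|\eta|$. For $\zeta \in A^{n-1}_c(T')$,
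\begin{equation}\label{eq:stokes0}
\int_T d\zeta = \sum_j\int_{\partial_jT'}\zeta.
\end{equation}
\end{prop}

We extend $\int_T$ by zero to forms of other degrees, and often omit pull-backs from the notation.

\begin{dfn}
A \textbf{test} on a space $Y$ is a triple $(T,\varphi,\eta)$, where $T$ is an oriented syntomic space, $\varphi : T \to Y$ is any morphism, and $\eta \in A^*_c(T)$. Let $f : X \to Y$ be oriented and syntomic, and let $\omega \in A^*(X)$ have support proper over $Y$. Define a function on tests by
\[
[f,\omega](T,\varphi,\eta) = \int_{T \times_Y X}\eta \wedge \omega.
\]
Here $T \times_Y X$ is oriented and syntomic by Lemma~\ref{lm:stable}. The \textbf{syntomic forms} $\cS^t(Y)$ are the functions on tests of the form $[f,\omega]$ with $|\omega| - \rdim f = t$ at every point of $X$.
\end{dfn}

Disjoint union shows that $\cS^t(Y)$ is a vector space. Using a locally finite partition of unity, we may assume whenever convenient that $X$ is a disjoint union of presented pieces. We then write $\partial f$ for the morphism from the disjoint union of their faces to $Y$.

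Let $\xi = [f,\omega]$ and $\xi' = [f',\omega']$, put $k = \rdim f$, and let $g : Z \to Y$ be any morphism. Define
\begin{align}
g^*\xi &= [Z \times_Y X \to Z,\ \omega],\label{eq:pull}\\
\xi \wedge \xi' &= [X \times_Y X' \to Y,\ (-1)^{k|\xi'|}\omega \wedge \omega'],\label{eq:wedge}\\
d\xi &= [f,d\omega] + (-1)^{|\xi|}[\partial f,\omega].\label{eq:d}
\end{align}

\begin{lm}\label{lm:dga}
These operations do not depend on the representatives. They make $\cS^*$ a sheaf of commutative differential graded algebras on the category of spaces, vanishing in negative degrees. The map $A^* \to \cS^*$ given by $\omega \mapsto [\Id,\omega]$ is a homomorphism.
\end{lm}

Thus $\cS^*(\X)$ is defined for every stack $\X$ as in Section~\ref{ssec:spaces}.

\subsection{Finite maps}
A smooth map $F$ between manifolds of equal dimension is \textbf{finite} at $x$ if its local algebra $\R[[u]]/(F - F(x))$ has finite dimension $\mu$. We use three standard facts.
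\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} On some ball around $x$, the map $F$ is everywhere finite and at most $\mu$-to-one. This follows from the Malgrange preparation theorem~\cite[Chapter~VII, \S2]{GG}.
\item\label{F2} We have $|F(u) - F(x)| \geq c|u-x|^\mu$ near $x$. So the local degree $\deg_xF$ depends only on the Taylor series of $F$.
\item\label{F3} The Jacobian determinant of $F$ is nonzero in the local algebra~\cite{EL}. In particular, it does not vanish to infinite order at $x$.
\end{enumerate}

\begin{lm}\label{lm:trace}
Let $B \subset \R^m$ be an open ball, let $F : B \to \R^m$ be smooth and at most $\mu$-to-one, and let $g$ be a bounded function with compact support in $B$. Put
\[
N(g)(w) = \sum_{F(x) = w}g(x)\deg_xF.
\]
Then $|N(g)| \leq \mu\sup|g|$. If $g$ is continuous at each point of $F^{-1}(w_0)$, then $N(g)$ is continuous at $w_0$.
\end{lm}
\begin{proof}
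A regular value near $w$ has at least $\sum_{F(x)=w}|\deg_xF|$ preimages, so this sum is at most $\mu$. Choose small disjoint closed balls $B_i$ around the points $x_i$ of $F^{-1}(w_0)$. For $w$ near $w_0$, each preimage of $w$ in $\supp g$ lies in some $B_i$, and the degrees of the preimages in $B_i$ add up to $\deg_{x_i}F$. So $|N(g)(w) - N(g)(w_0)|$ is at most $\mu$ times the largest oscillation of $g$ on a ball $B_i$.
\end{proof}

\begin{lm}\label{lm:cover}
Let $g_1,\ldots,g_c$ be smooth functions on a manifold $M$. There are countably many submanifolds $S \subset M$ such that each common zero $x$ lies on some $S$ for which all $g_i|_S$ vanish to infinite order at $x$. For this $S$, we have $\dim S \leq \dim \Oh_{M,x}/(g_1,\ldots,g_c)$.
\end{lm}
\begin{proof}
Use induction on $\dim M$, work in countably many charts, and include $M$ in the collection. If some $g_i$ vanishes at $x$ to finite order, then $x$ lies on one of the countably many hypersurfaces $\{\partial^\alpha g_i = 0,\ d\,\partial^\alpha g_i \neq 0\}$. Apply the induction hypothesis to these. The last assertion holds because $\Oh_{M,x}/(g_1,\ldots,g_c)$ surjects onto $\Oh_{S,x}$.
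\end{proof}

\subsection{The integral}\label{ssec:int}

\begin{proof}[Proof of Proposition~\ref{prop:int}]
We first fix a presentation and write $T$ for $T'$. Call a smooth map $\pi : W \to \R^n$ \emph{admissible} at $x \in T$ if $F = (\pi,s)$ is finite at $x$. By~\ref{P2}, this means that $\Oh_{T,x}/(\pi - \pi(x))$ is finite dimensional. Write $d\pi = d\pi_1 \wedge \cdots \wedge d\pi_n$. We claim that if $g \in C_c^\infty(W)$ and $\pi$ is admissible on $T \cap \supp g$, then
\begin{equation}\label{eq:trace}
\lim_{\e \to 0}\int_W g\,d\pi \wedge U_\e = \int_{\R^n}\ \sum_{x \in T,\ \pi(x) = a} g(x)\,\sigma\deg_x(\pi,s)\;da.
\end{equation}

By~\ref{P1}, the form $U_\e$ vanishes for small $\e$ on any compact set disjoint from $T$. So, by a partition of unity, we may assume that $g$ is supported in a ball as in~\ref{F1}. Put $\Theta_\e = \prod_j\theta(h_j/\e)$ and $\delta_\e(v) = \prod_i\e^{-1}\theta'(v_i/\e)$. The area formula gives
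\[
\int_W g\,d\pi\wedge U_\e = \sigma\int_{\R^n}\int_{\R^r}N(g\Theta_\e)(a,v)\,\delta_\e(v)\,dv\,da.
\]
The inner integral is bounded by $\mu\sup|g|$ and vanishes for $a$ outside a compact set.

By~\ref{P3} and Lemma~\ref{lm:cover}, the faces of $T$ lie in countably many manifolds of dimension less than $n$. So their image under $\pi$ has measure zero. Let $a$ be outside this image. At each point of $F^{-1}(a,0)$, either all $h_j$ are positive or some $h_j$ is negative. Near these finitely many points, $\Theta_\e$ agrees for small $\e$ with the indicator function of $\{h \geq 0\}$, which is locally constant there. By Lemma~\ref{lm:trace}, the inner integral converges to $N(g\cdot 1_{h \geq 0})(a,0)$. Dominated convergence gives~\eqref{eq:trace}.

The ring $\Oh_{T,x}$ has dimension $n$, so $n$ generic linear forms are a system of parameters. Thus a dense set of linear maps $\pi$ is admissible at $x$, and we can choose finitely many for which the forms $d\pi$ are a basis of $\Lambda^n(\R^m)^*$. They remain admissible near $x$ by~\ref{F1}. Hence every $\eta \in A^n_c(W)$ is a finite sum of forms $g\,d\pi$ as above and a form supported away from $T$. This proves that the limit~\eqref{eq:smoothing} exists, and gives the uniform bound.

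For $\zeta \in A^{n-1}_c(W)$, we have $\int_W d\zeta \wedge U_\e = (-1)^n\int_W\zeta\wedge dU_\e$. By our orientation convention, $(-1)^ndU_\e$ is the sum of the forms $U_\e$ of the faces. This gives~\eqref{eq:stokes0} for forms on $W$. If a function $g$ vanishes at all points of $T$, then the limit vanishes on $g\alpha$ by~\eqref{eq:trace}, and the same is true on the faces. So it also vanishes on $dg \wedge \beta = d(g\beta) - g\,d\beta$. Therefore the limit depends only on the image of $\eta$ in $A^n_c(T)$.

It remains to compare two presentations of the same open set. Functions on $T$ extend to either ambient space, and admissibility is intrinsic to $T$. So by~\eqref{eq:trace} it suffices to show that $\sigma\deg_x(\pi,s)$ depends only on the image of $\pi$ in $\Oh_{T,x}$ and on the orientation. By~\ref{F2} and Borel's lemma, we may realize formal changes by smooth ones. Changing the lift of $\pi$ multiplies $(\pi - \pi(x),s)$ by a unipotent matrix, which preserves the degree. The first move of Lemma~\ref{lm:moves} preserves both $\sigma$ and the degree. The other two multiply both by the sign of a determinant. Hence the local functionals agree, and they glue by a partition of unity.
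\end{proof}

\subsection{The algebra structure}\label{ssec:alg}

\begin{proof}[Proof of Lemma~\ref{lm:dga}]
We express each operation in terms of values on tests. First,
\[
(g^*\xi)(T,\varphi,\eta) = \xi(T,g\circ\varphi,\eta).
\]
Next, let $\psi : T \times_Y X \to Y$ be the natural morphism. Then
\[
(\xi\wedge\xi')(T,\varphi,\eta) = \xi'\big(T\times_YX,\ \psi,\ (-1)^{k|\xi'|}\eta\wedge\omega\big).
\]
So~\eqref{eq:wedge} does not depend on the representative of $\xi'$. The first rule in~\eqref{eq:signs} gives $\xi\wedge\xi' = (-1)^{|\xi||\xi'|}\xi'\wedge\xi$ for any representatives, so it does not depend on the representative of $\xi$ either.

For the differential, it suffices to use tests with $T$ presented and $|\eta| + |\xi| + 1 = \dim T$. Apply~\eqref{eq:stokes0} to $\eta \wedge \omega$ on $T \times_Y X$. By~\eqref{eq:signs},
\[
(-1)^{|\eta|}(d\xi)(T,\varphi,\eta) = \xi(\partial T,\varphi,\eta) - \xi(T,\varphi,d\eta).
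\]
So $d\xi$ is well defined.

The algebraic identities can now be checked on representatives. Both bracketings of $\xi\wedge\xi'\wedge\xi''$ carry the sign $(-1)^{k|\xi'| + (k+k')|\xi''|}$. The second rule in~\eqref{eq:signs} gives $d^2 = 0$, and the third gives the Leibniz rule. Pull-back is a homomorphism because fiber products and faces commute with base change. The assertion about $A^*$ is the case $f = f' = \Id$.

If $|\xi| < 0$, only tests with $|\eta| > \dim T$ can contribute. In a composite presentation of $T \times_Y X$, the integrand of~\eqref{eq:smoothing} contains the product of $\eta$ with the form $U_\e$ of $T$. This product is pulled back from the ambient space of $T$, where it vanishes by degree. So $\xi = 0$.

Finally, a syntomic form that vanishes locally is zero, as one sees by applying a partition of unity to $\eta$. Let $\xi_i = [f_i,\omega_i]$ be compatible forms on the members of a countable locally finite cover of $Y$, and let $\kappa_i$ be a subordinate partition of unity. Then $[\coprod f_i,\coprod\kappa_i\omega_i]$ restricts to $\sum_i\kappa_i\xi_j = \xi_j$ on the $j$th member. So $\cS^*$ is a sheaf.
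\end{proof}

\section{Integration properties}\label{sec:prop}
It is convenient to define $f_*\xi$, and to prove Theorem~\ref{thm:main}, whenever $f$ is oriented and syntomic and the support of $\xi$ is proper over the target.

\subsection{Integration properties for spaces}\label{ssec:propsp}
Let $f : X \to Y$ have relative dimension $k$, and let $\xi = [b,\omega] \in \cS^t(X)$ with $b : B \to X$. Choose a function $\chi$ on $X$ that equals $1$ near $\supp \xi$ and has support proper over $Y$. Such a function exists locally over $Y$ by local compactness, and globally by a partition of unity on $Y$. Define
\[
f_*\xi = [f \circ b,\chi\omega].
\]
The value of $f_*\xi$ on $(T,\varphi,\eta)$ is the value of $\xi$ on the test $T \times_Y X \to X$ with the form $\chi\eta$. So $f_*\xi$ is independent of the representative. It is independent of $\chi$ because $(\chi - \chi')\xi = 0$ for any other choice $\chi'$. Below, we absorb $\chi$ in $\omega$.

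Property~\ref{it:comp} is the associativity of composition of oriented morphisms, and property~\ref{it:bc} is the compatibility of composition with base change.

For~\ref{it:proj}, let $\alpha = [b',\omega']$, with $b' : B' \to Y$ of relative dimension $k'$. Both $f_*(f^*\alpha \wedge \xi)$ and $\alpha \wedge f_*\xi$ are represented by $\omega'\wedge\omega$ on $B' \times_Y B$. The signs from~\eqref{eq:wedge} are $(-1)^{k't}$ and $(-1)^{k'(t-k)}$. The two orientations differ by interchanging the fibers of $f$ and $b'$, that is, by $(-1)^{kk'}$. So the two sides agree.

For~\ref{it:stokes}, both sides are additive in $\xi$, so we may assume that $f$ and $b$ are presented. The faces of $f\circ b$ are the base changes of the faces of $f$, together with the faces of $b$ taken with the sign $(-1)^k$. So~\eqref{eq:d} gives
\[
d(f_*\xi) = [f\circ b,d\omega] + (-1)^{t}[f\circ\partial b,\omega] + (-1)^{t-k}(f\circ i)_*i^*\xi.
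\]
The first two terms add up to $f_*d\xi$.

Property~\ref{it:old} is a special case of the following lemma.

\begin{lm}\label{lm:product}
Let $F$ be an oriented syntomic space and let $p : Y \times F \to Y$ be the projection. Let $\omega \in A^*(Y \times F)$ have proper support, and write it locally as $\sum_I dy^I \wedge \omega_I(y)$, with $\omega_I(y)$ a form on $F$. Then $p_*\omega$ is the image in $\cS^*(Y)$ of the Lerman form
\[
\beta = \sum_I dy^I\int_F\omega_I(y).
\]
In particular, $\cS^*(pt) = \R$.
\end{lm}
\begin{proof}
Work in ambient charts, and put $\beta_\e = \sum_I dy^I\int\omega_I(y)\wedge U_\e$. By the uniform bound in Proposition~\ref{prop:int}, the form $\beta$ is smooth and $\beta_\e \to \beta$ uniformly on compact sets. Let $(T,\varphi,\eta)$ be a presented test, with associated forms $U_\e'$. By Fubini's theorem and the uniform bound for $T$,
\[
\int_{T\times F}\eta\wedge\omega = \lim_{\e\to0}\int\eta\wedge\varphi^*\beta_\e\wedge U'_\e = \int_T\eta\wedge\varphi^*\beta. \qedhere
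\]
\end{proof}

\subsection{Integration properties for stacks}
We use the partitions of unity of~\cite{Behrend,ST}. For an atlas $X_0 \to \X$, a \textbf{partition of unity} is a function $\rho$ on $X_0$ whose support is proper over $|\X|$ and whose sum over the fibers of $X_0 \to \X$ is $1$. To construct one, choose compactly supported nonnegative functions on $X_0$ whose supports have locally finite images in $|\X|$ and whose sets of positivity cover $|\X|$. Add them, and divide the result by its sum over the fibers. Note that for an \'etale morphism of spaces, push-forward is summation over the fibers.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about pull-back follow from Lemma~\ref{lm:dga}. Suppose first that the target of $f : \X \to Y$ is a space. Choose an atlas $X_0$ with partition of unity $\rho$, let $f_0 : X_0 \to Y$ be the induced morphism, and define
\[
f_*\xi = (f_0)_*(\rho\,\xi).
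\]
Let $(X_0',\rho')$ be another choice. The sum of $\rho'$ over the fibers of $X_0 \times_\X X_0' \to X_0$ is $1$. So by~\ref{it:comp} and~\ref{it:proj} for spaces, $f_*\xi$ is the push-forward of $\rho\rho'\xi$ from $X_0 \times_\X X_0'$. This expression is symmetric in the two choices, so $f_*$ is well defined and invariant under oriented equivalences of stacks over $Y$. The pair $(X_0,\rho)$ pulls back to an atlas with a partition of unity under any base change $Z \to Y$. So $f_*$ commutes with base change.

For a general target $\Y = (Y_1 \rightrightarrows Y_0)$, push forward along $Y_0 \times_\Y \X \to Y_0$. By base change along the two maps $Y_1 \to Y_0$, the result is invariant. It defines $f_*\xi \in \cS^*(\Y)$, independently of $Y_0$. An orientation preserving $2$-morphism $f \Rightarrow g$ gives an oriented equivalence over $Y_0$ of the two fiber products, which proves~\ref{it:2}.

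The remaining properties are local on the final target, so we may assume that it is a space. Properties~\ref{it:proj} and~\ref{it:bc} follow from Section~\ref{ssec:propsp}. So does~\ref{it:old}, since our formula is then the one used in~\cite{ST}.

For~\ref{it:comp}, consider $\X \to \Y \to Z$. Choose an atlas with partition of unity $(Y_0,\rho)$ for $\Y$, and one $(X_0,\rho')$ for $Y_0\times_\Y\X$. Then $X_0$ is an atlas for $\X$, with partition of unity $\rho\rho'$. By~\ref{it:comp} and~\ref{it:proj} for spaces, both sides of~\ref{it:comp} are the push-forward of $\rho\rho'\xi$ from $X_0$.

For~\ref{it:stokes}, observe that $\rho$ pulls back to a partition of unity for $\partial^v\X$. Applying~\ref{it:stokes} for spaces to $\rho\xi$ gives the desired formula with the extra term $(f_0)_*(d\rho\wedge\xi)$. As above, this term is the push-forward of $\rho'\,d\rho\wedge\xi$ from $X_0\times_\X X_0'$. It vanishes because the sum of $d\rho$ over the fibers of the projection to $X_0'$ is $d1 = 0$.
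\end{proof}

\section{Currents}\label{sec:cur}
In this section $Y$ is an open subset of an orthant $[0,\infty)^l \times \R^{n-l}$. The \textbf{current} of $\xi \in \cS^*(Y)$ is the functional $\eta \mapsto \xi(Y,\Id,\eta)$ on $A^*_c(Y)$.

\begin{lm}\label{lm:cont}
Let $\xi \in \cS^0(Y)$, and let $G(y) \in \R$ be its pull-back to the point $y$. Then $G$ is continuous, and the current of $\xi$ is $\eta \mapsto \int_YG\eta$.
\end{lm}
\begin{proof}
Write $\xi = [f,\omega]$ with $|\omega| = \rdim f = k$. We may assume that $f$ is presented, and extend $s,h$ to an open subset of $\R^n \times \R^m$. Terms of $\omega$ containing some $dy_i$ contribute neither to $G$ nor to the current. So, as in Section~\ref{ssec:int}, we may assume that $\omega = g\,d\pi$, where $\pi : \R^m \to \R^k$ is linear and $g$ is supported in a ball on which $F = (y,\pi,s)$ is as in~\ref{F1}. The local degree of $F$ equals that of $(\pi,s)$ on the fiber. So~\eqref{eq:trace} gives
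\[
G(y) = \sigma\int_{\R^k}N(g\cdot 1_{h\geq0})(y,a,0)\,da.
\]
Fix $y_0$. For $a$ outside the image of the faces of $f^{-1}(y_0)$, which has measure zero, the integrand is continuous in $y$ at $y_0$ by Lemma~\ref{lm:trace}. So $G$ is continuous by dominated convergence. The second assertion is~\eqref{eq:trace} for the total space and the admissible map $(y,\pi)$.
\end{proof}

\begin{lm}\label{lm:inj}
If the current of $\xi \in \cS^*(Y)$ is zero, then $\xi = 0$.
\end{lm}
\begin{proof}
Let $(T,\varphi,\eta)$ be a test with $|\eta| + |\xi| = \dim T$. After shrinking $T$ around $\supp\eta$, there is a cube $Q = [0,c)^n$ such that $\Phi(v,x) = \varphi(x)+v$ defines a morphism $\Phi : Q \times T \to Y$. Put $G(v) = \xi(T,\varphi+v,\eta)$. By base change, $G$ is the function associated to the push-forward of $\eta\wedge\Phi^*\xi$ to $Q$. By Lemma~\ref{lm:cont}, it is continuous, and for $\chi$ smooth and compactly supported in the interior of $Q$,
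\[
\int_Q\chi G\,dv = \xi(Q\times T,\Phi,\chi\,dv\wedge\eta).
\]
Over the interior of $Q$, the map $(v,x)\mapsto(\Phi(v,x),x)$ is an open embedding in $Y\times T$. It carries $\Phi$ to the projection $p$, and $\chi\,dv\wedge\eta$ to a compactly supported form $\zeta$. By Theorem~\ref{thm:main}\ref{it:comp} and~\ref{it:proj}, the right side is $\pm\xi(Y,\Id,p_*\zeta)$, where $p_*\zeta$ is smooth by Lemma~\ref{lm:product}. This vanishes by assumption. Hence $G = 0$, and in particular $\xi(T,\varphi,\eta) = G(0) = 0$.
\end{proof}

\begin{lm}\label{lm:ac}
The current of $\xi \in \cS^*(Y)$ has locally integrable coefficients.
\end{lm}
\begin{proof}
Write $\xi = [f,\omega]$, with $f : X \to Y$ presented and of relative dimension $k$. By Proposition~\ref{prop:int}, the coefficients of the current are measures. By~\eqref{eq:trace} and the bound in Lemma~\ref{lm:trace}, they are absolutely continuous provided that $\pi(f^{-1}(K))$ is null for every null set $K \subset Y$ and every smooth map $\pi$ to $\R^{n+k}$.

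Apply Lemma~\ref{lm:cover} to $s$. For each of the resulting manifolds $S$, let $S^\circ$ be the set of points of $X \cap S$ at which $s|_S$ vanishes to infinite order. The sets $S^\circ$ cover $X$, and only those with $\dim S = n+k$ matter. Let $x \in S^\circ$, and choose $\pi' : \R^m \to \R^k$ admissible on the fiber through $x$. The local algebra of $(y,\pi')|_S$ at $x$ is a quotient of that of $(y,\pi',s)$, so $(y,\pi')|_S$ is finite at $x$. By~\ref{F3}, some $n\times n$ minor of the derivative of $y|_S$ does not vanish to infinite order at $x$.

Lemma~\ref{lm:cover}, applied to these minors, now shows that the critical points of $y|_S$ in $S^\circ$ form a null subset of $S$. Away from its critical points, $y|_S$ pulls back null sets to null sets. So $S^\circ\cap f^{-1}(K)$ is null in $S$, and its image under $\pi$ is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derham}]
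Part~\ref{it:L1} is local, and follows from Lemmas~\ref{lm:cont}--\ref{lm:ac}. For part~\ref{it:qis}, let $Y$ be convex, let $H : Y\times[0,1]\to Y$ be the linear homotopy from a constant map $c$ to the identity, and let $p$ be the projection to $Y$. Theorem~\ref{thm:main}\ref{it:stokes} gives
\[
d(p_*H^*\xi) - p_*H^*d\xi = (-1)^{|\xi|+1}(\xi - c^*\xi).
\]
Since $\cS^*(pt) = \R$, this is the Poincar\'e lemma for $\cS^*$. Averaging over finite stabilizers gives the Poincar\'e lemma for invariant germs. So $A^*$ and $\cS^*$ both define resolutions of the constant sheaf $\R$ on $|\Y|$. Both are fine, being modules over $A^0$, and the claim follows.
\end{proof}

\begin{rem}
Condition~\ref{P3} cannot simply be dropped. Along the blowup of $\C^2$ at the origin, the push-forward of a function that is not constant on the exceptional curve is discontinuous, so it is not a syntomic form.
\end{rem}

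\section{Virtual integration}\label{sec:vir}

\subsection{A mass estimate}
For an arbitrary smooth section, the forms $(s/\e)^*\tau$ can be as large as $\e^{-\rk E}$ pointwise. We show that their mass grows more slowly than any power of $\e^{-1}$.

\begin{lm}\label{lm:yomdin}
Let $s_1,\ldots,s_p$ be smooth functions on $[0,1]^m$. For every $\delta > 0$ there is a constant $C$ such that, for $0 < \e \leq 1$,
\[
\int_{\{\max|s_i|\leq\e\}}|ds_1\wedge\cdots\wedge ds_p|\,dx \leq C\e^{p-\delta}.
\]
\end{lm}
\begin{proof}
Fix an integer $D \geq \max(1,m/\delta)$. Constants below depend only on $s$ and $D$. Let $P_1,\ldots,P_q$ be polynomials of degree at most $D$. We first claim that
\begin{equation}\label{eq:bezout}
\int_{[0,1]^m\cap\{\max|P_i|\leq t\}}|dP_1\wedge\cdots\wedge dP_q|\,dx \leq \binom{m}{q}D^q(2t)^q.
\end{equation}
Indeed, consider one $q\times q$ minor of the Jacobian, and fix the $m-q$ variables it does not involve. By B\'ezout's theorem, each point of $[-t,t]^q$ has at most $D^q$ preimages at which the minor is nonzero. So the area formula bounds the integral of its absolute value by $D^q(2t)^q$.

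Divide $[0,1]^m$ into $M^m$ equal cubes, where $M = \lceil\e^{-1/D}\rceil$. On each cube, let $P_i$ be the Taylor polynomial of $s_i$ of degree $D$ at the center. Then $|s_i - P_i|$ and $|ds_i - dP_i|$ are at most $CM^{-D} \leq C\e$. Expanding the product gives
\[
|ds_1\wedge\cdots\wedge ds_p| \leq C\sum_{J\subset\{1,\ldots,p\}}\e^{p-|J|}\Big|\bigwedge_{j\in J}dP_j\Big|.
\]
On the domain of integration, $|P_j| \leq C\e$ for all $j$. By~\eqref{eq:bezout}, each cube contributes at most $C\e^p$. There are at most $2^m\e^{-\delta}$ cubes.
\end{proof}

Let $(\V,E,s)$ be as in Theorem~\ref{thm:vir}. Forms on $E$ have coefficients in the orientation bundle of $E$ and support proper over $\V$. For such a form $\kappa$, write $\kappa_\e = (s/\e)^*\kappa$.

\begin{lm}\label{lm:negl}
If $\alpha \in A^*_c(\V)$ has zero image in $A^*(\X)$, then for every $\kappa$ and every $\delta>0$,
\[
\int_\V\alpha\wedge\kappa_\e = O(\e^{1-\delta}).
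\]
\end{lm}
\begin{proof}
By a partition of unity, we may work in a compact part of a chart over which $E$ is trivial. There, $\kappa_\e$ is supported in $\{|s|\leq C\e\}$, and is a sum of terms $\e^{-|J|}dx^I\wedge ds^J$ with uniformly bounded coefficients. Lemma~\ref{lm:yomdin} gives $\int|\kappa_\e| = O(\e^{-\delta})$. The same holds for $d\kappa$, and on $\partial\V$.

The form $\alpha$ is a sum of terms $s_i\beta$ and $ds_i\wedge\beta$, with $\beta$ compactly supported. For the first kind, the claim follows because $|s_i|\leq C\e$ on the support of $\kappa_\e$. For the second kind, Stokes' theorem gives
\[
\int_\V ds_i\wedge\beta\wedge\kappa_\e = \int_{\partial\V}s_i\beta\wedge\kappa_\e - \int_\V s_i\,d\beta\wedge\kappa_\e - (-1)^{|\beta|}\int_\V s_i\beta\wedge(d\kappa)_\e,
\]
and all three terms are of the first kind.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vir}}
By Stokes' theorem and Lemma~\ref{lm:negl}, applied on $\V$ and on $\partial\V$, we have for every $\kappa$
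\begin{equation}\label{eq:exact}
(-1)^n\int_\V\tilde\omega\wedge d\kappa_\e = \int_{\partial\V}\tilde\omega\wedge\kappa_\e - \int_\V d\tilde\omega\wedge\kappa_\e = O(\e^{1-\delta}).
\end{equation}
Put $I(\e) = \int_\V\tilde\omega\wedge\tau_\e$, and let $e$ be the Euler vector field of $E$. Since $\tau$ is closed, Cartan's formula gives $\e\,\partial_\e\tau_\e = -d(\iota_e\tau)_\e$. So~\eqref{eq:exact} gives $I'(\e) = O(\e^{-\delta})$. For $\delta<1$ this is integrable at zero. Hence the limit exists, with the stated error.

Two Thom forms differ by a form $d\kappa$, so the limit is independent of $\tau$ by~\eqref{eq:exact}. It is independent of $\tilde\omega$ by Lemma~\ref{lm:negl}. In particular, it is unchanged when $\V$ is replaced by a neighborhood of $\X$.

A stabilization replaces $\V$ by the total space of a bundle $E'$, and $s$ by its sum with the tautological section of $E'$. Use the product of Thom forms of $E$ and $E'$, and pull back $\tilde\omega$, cutting it off away from the zero section. For small $\e$, integration over the fibers of $E'$ shows that $I(\e)$ is unchanged.

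Finally, for $\zeta$ as in the theorem, $d\zeta$ is relatively closed. The last assertion is the limit of the identity $\int_\V d\tilde\zeta\wedge\tau_\e = \int_{\partial\V}\tilde\zeta\wedge\tau_\e$. \qed

\begin{cor}\label{cor:virpush}
Let $\V$ and $\Y$ be without boundary, with $\Y$ oriented. Let $F : \V\to\Y$ be a submersion whose restriction $f$ to $\X$ is proper. There is a unique map $f_* : H^*(A^*(\X))\to H^*(\Y;\R)$ such that
\[
\int_\Y\eta\wedge f_*\omega = \int^{\vir}_\X f^*\eta\wedge\omega
\]
for all closed $\eta \in A^*_c(\Y)$. It satisfies the projection formula, and it commutes with base change along any morphism $g : \T\to\Y$ of oriented orbifolds without boundary.
\end{cor}
\begin{proof}
Existence, uniqueness and the projection formula follow from Theorem~\ref{thm:vir} and Poincar\'e duality~\cite{Behrend}. The base change has the chart $(\T\times_\Y\V,E,s)$. We must show that, for closed $\eta\in A^*_c(\T)$,
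\[
\int^{\vir}_{\T\times_\Y\X}\eta\wedge\omega = \int_\T\eta\wedge g^*f_*\omega.
\]
Choose $\tilde\omega$ with support proper over $\Y$. The left side is the limit of $\int_\T\eta\wedge g^*F_*(\tilde\omega\wedge\tau_\e)$. If $g$ is a submersion, the claim follows by applying the definition of $f_*$ to $g_*\eta$.

In general, replace $\T$ by a small neighborhood of the zero section of $g^*T\Y$, and multiply $\eta$ by a Thom form. This changes the two sides by at most a common sign. The new map to $\Y$ is homotopic through $(x,v)\mapsto\exp_{g(x)}(tv)$ to a submersion. The right side is homotopy invariant, and so is the left side, by the Stokes formula of Theorem~\ref{thm:vir}.
\end{proof}

\begin{rem}\label{rem:closed}
Closedness is necessary in Theorem~\ref{thm:vir}. Let $E$ be the trivial complex line bundle over $\R^2$ and let $s = 0$. The Thom form associated to a connection pulls back to its Euler form, which can be any $2$-form. So the limit for a nonzero compactly supported function depends on $\tau$.
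\end{rem}

\subsection{Proof of Theorem~\ref{thm:example}}
We build a surface whose multiplicity doubles infinitely often as it approaches a point, and a primitive of $\omega$ whose periods are halved at each step.

Let $(w,z)$ be coordinates on $\C^2\subset V$, with $w$ the coordinate on $\C P^1$. The maps $(w^2,z)$ and $(w,z^2)$ from the unit sphere $S^3$ to $\C^2\setminus 0$ both have degree two. By Hopf's theorem, there is a smooth map
\[
(a,b) : S^3\times[0,1]\to\C^2\setminus0
\]
equal to the first near time $0$ and to the second near time $1$. Identify $\C^2\setminus0$ with $S^3\times(-1,\infty)$ by $x\mapsto(x/|x|,t)$, where $t = |x|^{-1}-1$. Let $\vartheta = \frac{1}{2\pi}d\arg$ be the angular form on $\C\setminus 0$.

For each integer $j\geq0$, identify the shell $\{j\leq t\leq j+1\}$ with $S^3\times[0,1]$, and define on it
\[
s_0 = b^{2^j},\qquad \alpha = 2^{-j-1}a^*\vartheta,\qquad D = \{a=0\}.
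\]
Near $t=j$, the shells on either side both give $s_0 = (z/|x|)^{2^j}$, $\alpha = 2^{-j}w^*\vartheta$ and $D = \{w=0\}$. For $t\leq0$, put $s_0 = z/|x|$, $\alpha = w^*\vartheta$ and $D=\{w=0\}$. Then $s_0$ is smooth on $\C^2\setminus0$, and $\alpha$ is a smooth closed $1$-form on the complement of $D$.

The closed subsets $D$ and $Z = \{s_0=0\}$ of $\C^2\setminus 0$ are disjoint, and they are periodic in $t$ for $t\geq0$. So there is a smooth function $\chi$ on $\C^2\setminus0$ that vanishes near $D$, equals $1$ near $Z$ and on $\{|w|\geq2\}$, and is periodic for $t\geq1$. Put $\eta = \chi\alpha$. For $t \geq 1$, translation by $1$ multiplies $\eta$ by $1/2$. Hence each derivative of $\eta$ in the coordinates $x$ is $O(2^{-1/|x|}|x|^{-C})$ for some $C$. So $\eta$ extends smoothly to $\C^2$, vanishing to infinite order at the origin.

Put $\omega = d\eta$. It vanishes near $Z$ and on $\{|w|>2\}$, so it extends by zero to a closed form on $V$. By Stokes' theorem,
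\[
\int_{\C P^1\times0}\omega = \int_{|w|=3}\vartheta = 1.
\]

Choose a positive smooth function $\lambda$ of $|x|$ that equals $|x|$ for $|x|\geq2$, and decays so fast that $s = \lambda s_0$ and all its derivatives tend to zero at the origin. Then $s$ extends to a smooth map on $V$ that equals $z$ outside a compact set. Its zero set consists of $Z$, the origin and the point $(\infty,0)$. So $\omega$ vanishes to infinite order along $X$. Let $\tau$ be a compactly supported $2$-form on $\C$ with integral $1$. For small $\e$, the form $(s/\e)^*\tau$ is supported in any given neighborhood of $X$. Since $s/\e$ is properly homotopic to $z$,
\[
\int_X^{\vir}\omega = \int_V\omega\wedge(s/\e)^*\tau = \int_V\omega\wedge z^*\tau = 1.
\]

A compactly supported current vanishes on every form that vanishes to infinite order on its support~\cite[Theorem~2.3.3]{Hormander}. This proves the assertion about currents.

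Finally, let $X'$ be cut out by the values of $\omega$ on pairs from a finite set of vector fields spanning $TV$, and by one function whose zero set is a compact neighborhood of $X$. Then $\omega$ is zero in $A^*(X')$. On the other hand, $X'$ contains every point of $X$, so the last display shows that $\omega$ is not exact on any neighborhood of $X'$. Thus $[\omega]$ restricts to a nonzero class in $H^2(X';\R)$ whose image in $H^2(A^*(X'))$ is zero. \qed

\section{Open stable maps}\label{sec:disks}
We use two results from the literature. Put $c = N+1-d$.

Riedl and Yang~\cite{RY} prove that, for a general hypersurface $X\subset\C P^N$ of degree $d\leq N-2$ and every $e\geq1$, the map $ev : \Mbar_{0,1}(X,e)\to X$ is flat with fibers of dimension $ec-2$. Real polynomials are Zariski dense, so this applies to general real hypersurfaces.

Zernik~\cite{Zernik} constructs the moduli spaces of stable disks in $(\C P^N,\R P^N)$ as compact orbifolds with corners. Near a disk with $k+1 \geq 1$ marked points and $l$ boundary nodes, doubling identifies a chart with an orthant $\{h_1\geq0,\ldots,h_l\geq0\}$ in the real locus of a chart $B$ of $\Mbar_{0,k+1}(\C P^N,e)$. Here the $h_j$ are the smoothing parameters of the real nodes. We give $\Mbar_{k+1}(X,L;\beta)$ the stack structure cut out of these orbifolds by the equation of $X$.

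\begin{proof}[Proof of Theorem~\ref{thm:fukaya}]
By homogeneity, $ev_0 : B\to\C P^N$ is a submersion. So $ev_0^{-1}(X)$ is locally $X\times\C^m$, compatibly with conjugation, where $m = e(N+1)+k-2$. On it, the equation of $X$ gives a section $s$ of the vector bundle with fibers $H^0(\Sigma,u^*\mathcal{O}(d)(-z_0))$, which has rank $r = ed$. Restrict to real points and trivialize the bundle. Then $(s,h)$ satisfies~\ref{P1} and~\ref{P2} for $ev_0 : \Mbar_{k+1}(X,L;\beta)\to L$.

Krull dimension is unchanged by completion and complexification. So for~\ref{P3} it suffices to show that stable maps to $X$ with at least $l$ nodes and with $u(z_0)$ fixed form a family of dimension at most
\[
m-r-l = ec+k-2-l.
\]
Fix a dual tree with $\nu\geq l$ edges, and root it at $z_0$. Consider a component of degree $e_v$ with $n_v$ special points. Once the image of the special point nearest the root is fixed, it moves in a family of dimension at most $e_vc+n_v-3$. For $e_v>0$ this follows from~\cite{RY}, and for $e_v=0$ it is the dimension of $\mathcal{M}_{0,n_v}$. Summing over the $\nu+1$ components gives
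\[
ec+(k+1+2\nu)-3(\nu+1) = ec+k-2-\nu,
\]
as required. So $ev_0$ is syntomic.

The map forgetting a marked point of a closed curve is the universal curve. So the map forgetting a boundary marked point is locally a projection with fiber $\R$ or $[0,\infty)$, or a base change of the map of Example~\ref{ex:node} along some $h_j$. Thus it is syntomic. All these maps are proper by compactness.

Suppose that $L$ is oriented and relatively spin. By the normal bundle sequence of $X$, the line $\det TL\otimes\lambda_x^\vee$ is the determinant line of the deformation complex of the disk in $(X,L)$. So it is oriented as in~\cite[Chapter~8]{FOOO1}. Over the face $h_j=0$, the bundle above is an extension of the corresponding bundles for the two disks. Hence the faces glue to the vertical boundary
\[
\coprod\Mbar_{k_1+1}(X,L;\beta_1)\;{}_{ev_i}\!\times_{ev_0}\Mbar_{k_2+1}(X,L;\beta_2),
\]
where $k_1+k_2=k+1$, $\beta_1+\beta_2=\beta$ and $1 \leq i \leq k_1$. The signs of gluing and of cyclic relabeling are computed in~\cite[Chapter~8]{FOOO1} on determinant lines, without assuming regularity. So they are the signs used in~\cite{ST1}, which we take over.

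Define
\[
\mathfrak m_k(\alpha_1,\ldots,\alpha_k) = \delta_{k,1}\,d\alpha_1+\sum_\beta\pm T^\beta(ev_0)_*\big(ev_1^*\alpha_1\wedge\cdots\wedge ev_k^*\alpha_k\big),\qquad\alpha_j\in\cS^*(L),
\]
with the signs and Novikov coefficients of~\cite{ST1}. The formal computations of~\cite{ST1} now apply, with Theorem~\ref{thm:main} in place of~\cite[Theorem~1]{ST}. Namely, property~\ref{it:stokes} gives the $A_\infty$ relations, since properties~\ref{it:comp}--\ref{it:bc} identify the contribution of each boundary component with a composition of two operations. Properties~\ref{it:comp} and~\ref{it:proj} express the contribution of $\beta$ to $\int_L\alpha_0\wedge\mathfrak m_k(\alpha_1,\ldots,\alpha_k)$ as an integral over the moduli space, which gives cyclic symmetry. If some $\alpha_j=1$ and the map $p$ forgetting the $j$th point exists, then the integrand has the form $p^*\xi$, and $ev_0$ factors through $p$. We have $p_*p^*\xi = \xi\wedge p_*1 = 0$, because $p_*1$ has negative degree. The only remaining term is that of constant disks with $k=2$, which is the wedge product up to sign. So $1$ is a unit.
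\end{proof}

\end{document}
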